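# Minimal presentations of the descent algebras and the derangement algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hivert, Luque, Novelli and Thibon used the $(1-\mathbb E)$-transform to define the derangement algebras, and computed their quivers and graded Cartan invariants. We give an explicit minimal set of relations for these algebras, and for Solomon's descent algebra of $\mathfrak S_n$, for every $n$. All relations have length two or three, as conjectured by Bishop and Pfeiffer. The proof identifies all Ext groups between simple modules with weight spaces in the cohomology of one Lie algebra of derivations. We also prove the two conjectures stated by Hivert, Luque, Novelli and Thibon.

## 1. Introduction

### Previous results

Throughout, $k$ is a field of characteristic zero. Solomon's descent algebra $\Sigma_n$ is the opposite of the algebra $(\mathbf{Sym}_n,*)$ of noncommutative symmetric functions of degree $n$. The $(1-\mathbb E)$-transform is $F\mapsto F^\sharp=F*S_n^\sharp$, where $\sum S_n^\sharp=e^{-S_1}\sum S_n$.

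Its image is the *derangement algebra* $\mathcal D_n^{(0)}$ of Hivert, Luque, Novelli and Thibon [HLNT]. They show that it has unit $S_n^\sharp$, and determine its quiver and graded Cartan invariants. Their larger algebras $\mathcal D_n^{(j)}$ are direct products of algebras $\mathcal D_m^{(0)}$. They do not determine the relations.

For $\Sigma_n$, the Cartan invariants and the quiver are known from [GR, BL, Sc, Sa], and Pfeiffer [Pf] gave an algorithm that computes a presentation for a given $n$. The best previous result on the relations is due to Bishop and Pfeiffer [BP]. They found "branch" and "Jacobi" relations of lengths two and three, conjectured that these suffice, and checked this by computer for $n\le15$. To our knowledge, no presentation valid for all $n$, and no uniform bound on the length of the relations, has been proved.

### New results

All indices are positive integers. A *weight* is an element of $\bigoplus_{a\ge1}\mathbb Z\epsilon_a$, and its *degree* is the sum of its coordinates. We identify a partition $\lambda$ with the weight $\sum_i\epsilon_{\lambda_i}$.

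Let $\Gamma_n$ be the quiver whose vertices are the partitions of $n$, with an arrow
$$\mu\longrightarrow\mu+\epsilon_a+\epsilon_b-\epsilon_{a+b}$$
labelled $(a,b)$ whenever $a<b$ and $a+b$ is a part of $\mu$. Paths compose from right to left, and $1_\mu$ is the trivial path at $\mu$.

Let $\mathfrak f$ be the free Lie algebra on symbols $g_{a,b}$ $(a<b)$ of weight $\epsilon_a+\epsilon_b-\epsilon_{a+b}$, and put $g_{b,a}=-g_{a,b}$. We map $\mathfrak f$ to $k\Gamma_n$ by sending $g_{a,b}$ to the sum of the arrows labelled $(a,b)$. For $a\ne b$ define
$$\tau(a,b,c)=\begin{cases}[g_{a,b},g_{a+b,c}]&\text{if }c\ne a+b,\\ \tau(a,c,b)-\tau(b,c,a)&\text{if }c=a+b.\end{cases}$$
For $d\neq a+b+c$ put $\tau(a,b,c,d)=[\tau(a,b,c),g_{a+b+c,d}]$. When $a\ne b$, $c\ne d$, and each of the four indices is less than half their sum, put
$$J(a,b;c,d)=\tau(a,b,c,d)-\tau(a,b,d,c)+\tau(c,d,a,b)-\tau(c,d,b,a).$$

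Let $\mathcal R\subset\mathfrak f$ consist of the following elements.

| | Element | Conditions |
|---|---|---|
| R1 | $[g_{a,b},g_{p,q}]$ | $a<b$, $p<q$, $(a,b)<_{\rm lex}(p,q)$, $a+b\notin\{p,q\}$, $p+q\notin\{a,b\}$ |
| R2 | $\tau(a,b,c)+\tau(b,c,a)+\tau(c,a,b)$ | $a<b<c$, $c\ne a+b$ |
| R3 | $[g_{p+q,b},\tau(p,q,r)]$ | $p<q$, $b\le r$, and $b,r\in\{p,q,q-p\}$ |
| R4 | $[g_{a,b},\tau(p,q,r)]$ | $a\le p<q\le b$, $a+b=p+q$, $r\in\{a,b,b-a\}\cap\{p,q,q-p\}$ |
| R5 | $[g_{p+q,r},\tau(p+r,q,p)]$ | $q<r$, $p\in\{q,r,q+r,\frac{r-q}2\}$, $(q,r)\ne(p,2p),(p,3p)$ |
| R6 | $J(a,b;a,b)$ | $a<b$ |
| R7 | $J(a,b;a+b,a)$ | $a\ne b$ |
| R8 | $J(a,b;a+b,2a+b)$ | $a\ne b$ |
| R9 | $J(a,a+b;2a,b)$ | $b\notin\{a,2a,3a\}$ |

The families R1 and R2 are quadratic, and the others are cubic.

**Theorem 1.** *For every $n$, the algebra $\Sigma_n$ is the quotient of $k\Gamma_n$ by the relations $\rho1_\mu$, where $\rho\in\mathcal R$ and both $\mu$ and $\mu+\operatorname{wt}\rho$ are partitions of $n$. These relations form a minimal generating set of the ideal. Keeping only the partitions with no part $1$ gives a minimal presentation of $(\mathcal D_n^{(0)})^{\rm op}$.*

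This proves the prediction of [BP] that relations of branch type (R1, R3–R5) and Jacobi type (R2, R6–R9), of lengths two and three, suffice. It also gives a minimal set, which their list is not. We write the Jacobi relations by our own closed formulas and do not compare them term by term with those of [BP].

For $n=6,\dots,15$, our list has $1,4,11,24,48,90,160,270,444,705$ relations, in agreement with the minimal numbers computed in [BP]. One also reads off that $\mathcal D_n^{(0)}$ is hereditary exactly when $n\le8$, and needs no cubic relation exactly when $n\le9$ or $n=11$.

Theorem 1 comes from two results on a Lie algebra $\mathfrak u$ of derivations, defined in §2. Write $k_\mu$ for the one-dimensional module of weight $\mu$.

**Theorem 2.** *We have $\mathfrak u\cong\mathfrak f/(\mathcal R)$, and $\mathcal R$ gives a basis of $H_2(\mathfrak u)$.*

**Theorem 3.** *For all $i\ge0$ and all partitions $\lambda,\mu$ of $n$,*
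$$\operatorname{Ext}^i_{\Sigma_n}(k_\mu,k_\lambda)\cong\big(H_i(\mathfrak u)_{\lambda-\mu}\big)^*.$$
*In particular, this group depends only on $\lambda-\mu$. The same formula holds over $(\mathcal D_n^{(0)})^{\rm op}$ when $\lambda$ and $\mu$ have no part $1$.*

Theorem 3 is analogous to Woodcock's theorem on Borel–Schur algebras (see [DSY]). Section 7, which is independent of the rest, proves the two conjectures of [HLNT].

## 2. Derivations and the descent algebra

Let $L$ be the free Lie algebra on $x_1,x_2,\dots$, where $x_a$ has weight $\epsilon_a$ and *size* $a$. Let $L_n$ be the component of size $n$, and put $L_n'=L_n\cap[L,L]$, so that $L_n=kx_n\oplus L_n'$. Write $[a_0,\dots,a_m]$ for the left-normed bracket $[\cdots[x_{a_0},x_{a_1}],\dots,x_{a_m}]$. We use the following standard fact, valid in any free Lie algebra [Re].

**(F)** If $z$ is a part of $\lambda$, the weight space $L_\lambda$ is spanned by the brackets $[z,c_1,\dots,c_m]$ of weight $\lambda$. They form a basis if $z$ occurs only once in $\lambda$.

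For $P\in L_s'$, let $P\partial_s$ be the derivation of $L$ that sends $x_s$ to $P$ and kills the other generators. Put
$$\mathfrak a_s=L_s'\partial_s,\qquad \mathfrak u=\bigoplus_s\mathfrak a_s,\qquad \mathfrak u_{<t}=\bigoplus_{s<t}\mathfrak a_s.$$
Since $P$ involves only letters of size less than $s$,
$$[P\partial_s,Q\partial_t]=\big(P\partial_s(Q)\big)\partial_t\qquad(s\le t).\tag{1}$$
Thus $\mathfrak a_t$ is abelian and is normalized by $\mathfrak u_{<t}$. The Lie algebra $\mathfrak u$ is graded by weights of positive degree. We denote homogeneous components of a given degree by superscripts. The space $\mathfrak u^1$ has basis $D_{a,b}=[a,b]\partial_{a+b}$, $a<b$.

Suppose $z\ge c_j$ for all $j$, and put $s_i=z+c_1+\dots+c_i$. For $0<i<m$, (1) gives
$$[z,c_1,\dots,c_m]\partial_{s_m}=\Big[\,[z,c_1,\dots,c_i]\partial_{s_i},\ [s_i,c_{i+1},\dots,c_m]\partial_{s_m}\Big].\tag{2}$$
By (F) and (2), $\mathfrak u$ and all the $\mathfrak u_{<t}$ are generated in degree one. So $g_{a,b}\mapsto D_{a,b}$ defines a surjection $\mathfrak f\to\mathfrak u$. It sends $\tau(a,b,c)$ to $[a,b,c]\partial_{a+b+c}$ and $\tau(a,b,c,d)$ to $[a,b,c,d]\partial_{a+b+c+d}$.

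All $\mathfrak u$-modules below are graded by weights, and $\mathsf S^j$ denotes the $j$-th symmetric power.

**Lemma 4.** *Let $M$ be a $\mathfrak u$-module whose weights involve only the $\epsilon_s$ with $s<t$. Let $j\ge0$, and let $\gamma$ be a weight whose coordinates satisfy $\gamma_s\ge0$ for all $s\ge t$. Then*
$$H_i(\mathfrak u;\mathsf S^jL_t\otimes M)_\gamma\cong H_i(\mathfrak u_{<t};M)_{\gamma-j\epsilon_t}.$$

*Proof.* Consider a monomial in the Chevalley–Eilenberg complex, and the largest $s$ such that it has a factor in $\mathfrak a_s$. If $s>t$, the $s$-th coordinate of its weight is negative. In weight $\gamma$ we may therefore replace $\mathfrak u$ by $\mathfrak u_{<t}\ltimes\mathfrak a_t$.

The ideal $\mathfrak a_t$ kills $M$, and all weights of $M$ and $\mathfrak u_{<t}$ have $t$-th coordinate zero. In the complex computing $H_*(\mathfrak a_t;\mathsf S^jL_t)$, the part with $t$-th coordinate $\gamma_t$ is
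$$\bigoplus_{p+q=j-\gamma_t}\Lambda^pL_t'\otimes x_t^{\,j-q}\,\mathsf S^qL_t'.$$
The differential is $j-q=\gamma_t+p$ times the Koszul differential $\Lambda^p\otimes\mathsf S^q\to\Lambda^{p-1}\otimes\mathsf S^{q+1}$. This scalar is nonzero for $p\ge1$. The complex is therefore exact unless $\gamma_t=j$, in which case it is $kx_t^j$. The Hochschild–Serre spectral sequence gives the result. ∎

For a partition $\mu=\sum m_t\epsilon_t$, put $\Pi_\mu=\bigotimes_t\mathsf S^{m_t}L_t$.

**Corollary 5.** *For partitions $\lambda$ and $\mu$, the space $H_i(\mathfrak u;\Pi_\mu)_\lambda$ is $k$ if $i=0$ and $\lambda=\mu$, and is zero otherwise.*

*Proof.* For empty $\mu$, use Lemma 4 with $t=1$ and $j=0$. Otherwise let $t$ be the largest part of $\mu$, and put $\mu'=\mu-m_t\epsilon_t$ and $\lambda'=\lambda-m_t\epsilon_t$. Lemma 4 identifies our space with $H_i(\mathfrak u_{<t};\Pi_{\mu'})_{\lambda'}$. This vanishes unless $\lambda'$ is a partition with all parts less than $t$. In that case it equals $H_i(\mathfrak u;\Pi_{\mu'})_{\lambda'}$, by Lemma 4 with $j=0$, and induction applies. ∎

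In particular, $\Pi_\mu$ is generated by its vector of weight $\mu$. The next proposition recasts the Garsia–Reutenauer description [GR] of the projective modules.

**Proposition 6.** *There is a surjection $k\Gamma_n\to\Sigma_n$ such that the composite $\mathfrak f\to\Sigma_n$ factors through $\mathfrak u$, and $\Sigma_n1_\mu\cong\Pi_\mu$ as $\mathfrak u$-modules. Moreover, $(\mathcal D_n^{(0)})^{\rm op}=e\Sigma_ne$, where $e$ is the sum of the $1_\mu$ over partitions with no part $1$.*

*Proof.* Take for $x_a$ the Zassenhaus elements of $\mathbf{Sym}$, defined by $\sum S_n=\exp(x_1)\exp(x_2)\cdots$. They are primitive free generators [KLT], so $\mathbf{Sym}=U(L)$ as a Hopf algebra. The Lie algebra $\mathfrak u$ acts on it by derivations that are also coderivations.

By the splitting formula [KLT], $(S_{i_1}\cdots S_{i_r})*G$ is obtained by taking the iterated coproduct of $G$, keeping the component of sizes $(i_1,\dots,i_r)$, and multiplying. These operations preserve weights and commute with $\mathfrak u$. Hence the weight projections $1_\mu$ and the elements of $\mathfrak u$ are endomorphisms of the left regular module of $(\mathbf{Sym}_n,*)$. The algebra of all such endomorphisms is $(\mathbf{Sym}_n,*)^{\rm op}=\Sigma_n$, via $f\mapsto f(S_n)$. We obtain a homomorphism $k\Gamma_n\to\Sigma_n$ sending the arrow labelled $(a,b)$ at $\mu$ to $D_{a,b}1_\mu$.

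By the Poincaré–Birkhoff–Witt theorem, symmetrizing each factor of $\Pi_\mu$ and multiplying in order of increasing $t$ gives a $\mathfrak u$-isomorphism
$$\bigoplus_{\mu\vdash n}\Pi_\mu\cong\mathbf{Sym}_n.$$
The element $1_\mu(S_n)=\prod_t x_t^{m_t}/m_t!$ generates the summand $\Pi_\mu$. This proves surjectivity and the isomorphism $\Sigma_n1_\mu\cong\Pi_\mu$.

Finally, $\sum S_n^\sharp=\exp(x_2)\exp(x_3)\cdots$, so $S_n^\sharp=e(S_n)$. Since $S_n^\sharp$ is the unit of $\mathcal D_n^{(0)}$, we have $\mathcal D_n^{(0)}=S_n^\sharp*\mathbf{Sym}_n*S_n^\sharp$. ∎

*Proof of Theorem 3.* The functors $M\mapsto H_i(\mathfrak u;M)_\lambda$ form a homological $\delta$-functor on finite-dimensional $\Sigma_n$-modules. For $i>0$ they vanish on projectives, by Corollary 5 and Proposition 6. For $i=0$ we get $\operatorname{Hom}_{\Sigma_n}(M,k_\lambda)^*$. They are therefore the functors $\operatorname{Ext}^i_{\Sigma_n}(M,k_\lambda)^*$. Now take $M=k_\mu$.

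No arrow removes a part $1$, so $e\Sigma_n1_\nu=0$ whenever $\nu$ has such a part. The exact functor $M\mapsto eM$ thus takes minimal projective resolutions over $\Sigma_n$ to minimal projective resolutions over $e\Sigma_ne$. This proves the last assertion. ∎

## 3. The possible weights of relations

Let $\mathfrak r$ be the kernel of $\mathfrak f\to\mathfrak u$. By Hopf's formula, $\hat{\mathfrak u}=\mathfrak f/[\mathfrak f,\mathfrak r]$ is a central extension of $\mathfrak u$ with kernel
$$H_2(\mathfrak u)=\mathfrak r/[\mathfrak f,\mathfrak r].$$
Homogeneous elements of $\mathfrak r$ generate it as an ideal exactly when they span this quotient. To prove Theorem 2, we must show that $\mathcal R$ gives a basis of it.

For $\xi,\eta\in\mathfrak u$, let $\{\xi,\eta\}\in\hat{\mathfrak u}$ be the bracket of any two lifts. It is well defined and antisymmetric, and
$$\{\xi,[\eta,\zeta]\}=\{[\xi,\eta],\zeta\}+\{\eta,[\xi,\zeta]\}.\tag{3}$$

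By (F), $\mathfrak f$ is spanned by left-normed brackets whose first generator $g_{p,q}$ has the largest index sum among the generators used. By (1), it follows that for $m\ge2$ the space $\hat{\mathfrak u}^m$ is spanned by the elements
$$\{D_{a,b},P\partial_n\},\qquad a+b\le n,\quad P\in L_n'\text{ a Lie monomial with }m\text{ letters}.\tag{4}$$
Their weights are of two kinds.

* **First kind:** $x_{a+b}$ occurs in $P$. The weight is $\lambda-\epsilon_n$, where $\lambda$ is a partition of $n$ with $m+1$ parts.
* **Second kind:** $x_{a+b}$ does not occur in $P$. The negative part of the weight is $\epsilon_{a+b}+\epsilon_n$. Since $\mathfrak u$ has no such weights, $\hat{\mathfrak u}$ and $H_2(\mathfrak u)$ coincide in these weights.

**Degree two.** Call $[p,q,r]$ *admissible* if $p\ne q$ and $r\ne p+q$. Call a multiset of three indices *generic* if its entries are distinct and none is the sum of the other two.

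For a generic multiset there are three admissible brackets up to sign. They span the corresponding weight space of $L$, subject only to the Jacobi identity. For any other multiset, the admissible brackets up to sign form a basis of that weight space. There are two for $\{p,q,p+q\}$ and one for $\{p,p,q\}$, where $p\ne q$, and none for $\{p,p,p\}$.

The space $\mathfrak f^2$ has a basis consisting of R1 and the elements $\tau(p,q,r)$ with $p<q$ and $r\ne p+q$. The former map to zero, and the latter map to the $[p,q,r]\partial_{p+q+r}$. Thus R1 and R2 form a basis of $H_2(\mathfrak u)$ in degree two.

## 4. Weights of the first kind

Fix a partition $\lambda$ of $n$ with $\ell(\lambda)\ge4$ parts. We compute $H_2(\mathfrak u)_{\lambda-\epsilon_n}$ from the kernel of the bracket map. The description of that kernel by unrooted trees is classical (see [Le]), and we include the short argument.

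### 4.1. Reduction to coinvariants

Put $U=U(L)$. Its augmentation ideal $U^+$ is the free left $U$-module on the $x_c$. View $L$ as a right $U$-module by $P\cdot Q=[P,Q]$ for $Q\in L$. Then
$$L\otimes_UU^+=\bigoplus_cL\otimes x_c$$
is a $\mathfrak u$-module by the Leibniz rule, and the map $\pi(P\otimes w)=P\cdot w$ to $L$ is $\mathfrak u$-linear.

For $P,Q\in L$, put $\langle P,Q\rangle=P\otimes Q+Q\otimes P\in L\otimes_UU^+$. Then
$$\langle[P,Q],R\rangle=[P,Q]\otimes R+[Q,R]\otimes P+[R,P]\otimes Q=\langle P,[Q,R]\rangle.\tag{5}$$
The elements $\langle P,Q\rangle$ span $\ker\pi$. Indeed, they lie in $\ker\pi$, and by (5) the quotient by their span is a quotient of $\Lambda^2L/\partial\Lambda^3L$. The bracket is injective on the latter space because $H_2(L)=0$.

Consider the submodule
$$N=\bigoplus_{c<n/2}L_{n-c}\otimes x_c.$$
We examine $\pi:N\to L_n'$ in the weight of a partition $\nu\neq(n)$ with largest part $z$.

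* If $z<n/2$, then $N_\nu=(L\otimes_UU^+)_\nu$, and $\pi$ is onto in this weight.
* If $\nu=(n/2,n/2)$, both weight spaces vanish.
* Otherwise $z\ge n/2$ and all other parts are less than $n/2$. By (F), $\pi$ sends the basis $[z,c_1,\dots,c_{m-1}]\otimes x_{c_m}$ of $N_\nu$ to a basis of $L_\nu$.

We obtain an exact sequence of $\mathfrak u$-modules
$$0\to K\to N\to L_n'\to0,\tag{6}$$
where $K$ is spanned by the $\langle P,Q\rangle$ of size $n$ **all of whose letters have size less than $n/2$**.

**Lemma 7.** *We have $H_2(\mathfrak u)_{\lambda-\epsilon_n}\cong(K/\mathfrak uK)_\lambda$. When $\ell(\lambda)=4$, there is such an isomorphism sending $J(a,b;c,d)$ to $\langle[a,b],[c,d]\rangle$.*

*Proof.* The sequence $0\to L_n'\to L_n\to k_{\epsilon_n}\to0$ and Corollary 5 give
$$H_2(\mathfrak u)_{\lambda-\epsilon_n}\cong H_1(\mathfrak u;L_n')_\lambda.$$
Filtering $N$ by $c$ gives the subquotients $L_t\otimes k_{\epsilon_c}$ with $t=n-c>c$. By Lemma 4,
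$$H_i(\mathfrak u;L_t\otimes k_{\epsilon_c})_\lambda\cong H_i(\mathfrak u_{<t})_{\lambda-\epsilon_t-\epsilon_c}.$$
The weight on the right has degree at least two, and $\mathfrak u_{<t}$ is generated in degree one. So this space vanishes for $i=0,1$. Hence $H_0(\mathfrak u;N)_\lambda=H_1(\mathfrak u;N)_\lambda=0$, and the long exact sequence of (6) proves the first assertion.

For the second, extend the action of $\mathfrak f$ on $N$ to $kx_n\oplus N$. For $a>b$, set $g_{a,b}x_n=x_a\otimes x_b$ if $a+b=n$, and $g_{a,b}x_n=0$ otherwise. The natural map $kx_n\oplus N\to L_n$ is $\mathfrak f$-linear with kernel $K$, so $\mathfrak rx_n\subseteq K$. Since $\mathfrak r$ kills $N$, we have $[f,\rho]x_n=f\rho x_n\in\mathfrak uK$ for $f\in\mathfrak f$ and $\rho\in\mathfrak r$. Thus $\rho\mapsto\rho x_n$ induces a map
$$H_2(\mathfrak u)_{\lambda-\epsilon_n}\to(K/\mathfrak uK)_\lambda.$$

If $a,b,c,d<n/2$ have sum $n$, then $\tau(a,b,c,d)x_n=[a,b,c]\otimes x_d$. The element $J(a,b;c,d)$ lies in $\mathfrak r$ by the Jacobi identity, and
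$$J(a,b;c,d)x_n=\langle[a,b],[c,d]\rangle.$$
By (5), these elements span $K_\lambda$ when $\ell(\lambda)=4$. Our map is then surjective, hence bijective by dimension. ∎

### 4.2. At least five parts

**Lemma 8.** *If $\ell(\lambda)\ge5$, then $K_\lambda\subseteq\mathfrak uK$.*

*Proof.* We may assume that all parts of $\lambda$ are less than $n/2$. For $\langle P,Q\rangle$ of weight $\lambda$ with $Q\in L_s'$, we have
$$\langle P,Q\rangle=Q\partial_s\cdot\langle P,x_s\rangle\in\mathfrak uK\qquad\text{if }s<n/2\text{ and }s\text{ is not a part of }\lambda.\tag{7}$$

Let $z\ge y$ be the two largest parts of $\lambda$, counted with multiplicity. By (5) and (F), $K_\lambda$ is spanned by the elements
$$\omega=\langle[z,c_1,\dots,c_m],x_y\rangle=\pm\big\langle[z,c_1,\dots,c_i],\,[y,c_m,\dots,c_{i+1}]\big\rangle,$$
where $m\ge3$, all $c_j\le y$, and $i$ is arbitrary.

If $z+c_1<n/2$, apply (7) with $Q=[z,c_1]$. So assume $z+c_1\ge n/2$. Since $m\ge3$,
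$$s:=y+c_m<s+c_{m-1}\le n/2.$$
If $s\ne z$, apply (7) with $Q=[y,c_m]$. If $s=z$ and $s+c_{m-1}<n/2$, apply it with $Q=[y,c_m,c_{m-1}]$.

In the remaining case, $s=z$ and $s+c_{m-1}=n/2$. This forces $m=3$ and $c_1=c_2=c$, where $c=n/2-z$. Also $c\le y<z$. With $Q=[y,c_3]$, we get
$$\pm\omega=\langle[z,c],[Q,x_c]\rangle=\tfrac12\,Q\partial_z\cdot\langle[z,c],[z,c]\rangle\in\mathfrak uK.\qquad∎$$

Thus $H_2(\mathfrak u)$ vanishes in all weights of the first kind of degree at least four.

### 4.3. Four parts

Suppose $\lambda$ has four parts, all less than $n/2$. Call $\langle ab|cd\rangle=\langle[a,b],[c,d]\rangle$ a *split*, where $a\ne b$ and $c\ne d$. The splits span $K_\lambda$.

By (6), $\dim K_\lambda=\dim N_\lambda-\dim L_\lambda$. For the multiplicity patterns $(1,1,1,1)$, $(2,1,1)$ and $(2,2)$, this is $8-6=2$, $4-3=1$ and $2-1=1$ respectively. For the other patterns there are no splits. When the parts are distinct, the three splits are subject only to the Jacobi relation.

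The space $(\mathfrak uK)_\lambda$ is spanned by the elements $D_{a,b}\langle x_{a+b},[c,d]\rangle$ with $a+b<n/2$. By (5), $\langle x_s,[c,d]\rangle$ is alternating in $s,c,d$. So $(\mathfrak uK)_\lambda$ is spanned by the splits $\langle ab|cd\rangle$ with $a+b<c+d$ and $a+b\notin\{c,d\}$.

Call the other splits *special*. Thus a split with $a+b\le c+d$ is special exactly when $a+b\in\{c,d,c+d\}$.

* For $\lambda=\{a,a,b,b\}$ with $a<b$, the only split is special. This gives R6.
* For $\lambda=\{a,a,b,c\}$ with $b<c$ and $a\ne b,c$, the only split is $\langle ab|ac\rangle$. It is special exactly when $c=a+b$. This gives R7.

Now let the parts be $a<b<c<d$. If $j$ splits are special, the quotient has dimension $\max(0,j-1)$, and any set of that many special splits is a basis. The splits $\langle ab|cd\rangle$, $\langle ac|bd\rangle$ and $\langle ad|bc\rangle$ are special under the respective conditions
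$$a+b\in\{c,d\};\qquad a+c=d;\qquad b+c\in\{d,a+d\}.$$
At least two of these hold exactly when $(a,b,c,d)$ has one of the forms
$$(a,b,a+b,2a+b),\qquad(a,b,a+b,a+2b),$$
$$(a,b,a+b,2b),\qquad(a,b,2a,a+b),\qquad(a,2a,c,a+c).$$
These forms overlap only at $(a,2a,3a,4a)$, which is also the only case where all three conditions hold.

R8 supplies one special split for each quadruple of the first two forms. R9 supplies the split with equal sums for each quadruple of the last three forms. The exclusion $b\ne3a$ in R9 prevents this split from being listed twice for $(a,2a,3a,4a)$. That quadruple therefore receives two different splits, one from R8 and one from R9, as required.

By Lemma 7, R6–R9 give a basis of $H_2(\mathfrak u)$ in the weights of the first kind of degree three.

## 5. Weights of the second kind

### 5.1. Degree at least four

**Lemma 9.** *Every element (4) of the second kind with $m\ge4$ is zero.*

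*Proof.* Take $a<b$. By (F), we may assume $P=[z,c_1,\dots,c_{m-1}]$ with all $c_i\le z$ and $c_1\ne z$. Put $s_i=z+c_1+\dots+c_i$, so that $s_{m-1}=n$.

Suppose $s_i\notin\{a,b,a+b\}$ for some $1\le i\le m-2$. Then (2) writes $P\partial_n$ as a bracket of two elements that commute with $D_{a,b}$, and (3) gives the result.

So assume $s_1,\dots,s_{m-2}\in\{a,b,a+b\}$. If $s_1=a$, then all $c_i<a$, which gives $s_2=b$ and $b<s_3<a+b\le n$. This is impossible, since $s_3$ must equal $n$ or lie in $\{a,b,a+b\}$. Hence $s_1=b$, $s_2=a+b$, $m=4$ and $c_2=a$.

Put $X=D_{z,c_1}$, $D=D_{b,a}$ and $Y=D_{a+b,c_3}$. By (1),
$$P\partial_n=[X,[D,Y]],\qquad [X,Y]=[D,[D,X]]=[D,[D,Y]]=0.$$
In particular, we also have $P\partial_n=-[[D,X],Y]$. Applying (3) to these two expressions for $P\partial_n$ gives
$$\{D,P\partial_n\}=\{[D,X],[D,Y]\}\qquad\text{and}\qquad\{D,P\partial_n\}=-\{[D,X],[D,Y]\}.$$
So $\{D,P\partial_n\}=0$. ∎

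### 5.2. Degree three

Let $W$ be the sum of the weight spaces of the second kind in $\hat{\mathfrak u}^3$. We first write down a complete linear presentation of $W$.

The space $\hat{\mathfrak u}^3=\mathfrak f^3/[\mathfrak f^1,\mathfrak r^2]$ is $\mathfrak u^1\otimes\mathfrak u^2$ modulo the identities (3) for triples of generators. Define a *node* to be a pair $(\{a,b\},\{p,q,r\})$, with $a\ne b$ and the second entry a multiset, such that
$$a+b\notin\{p,q,r\},\qquad p+q+r\notin\{a,b\}.$$
The *symbols* of this node are the elements
$$(ab|pq|r)=\{D_{a,b},[p,q,r]\partial_{p+q+r}\}$$
for the admissible orderings $[p,q,r]$ of the multiset. They are antisymmetric in $a,b$ and in $p,q$, and we count them up to sign. The symbols span $W$.

Call a node *generic* if its multiset is generic. By §3, the only relations coming from $\mathfrak u^2$ are the following, one for each generic node:
$$(ab|pq|r)+(ab|qr|p)+(ab|rp|q)=0.\tag{8}$$

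Identity (3) is trivial for three commuting generators. Any other triple is, up to order and sign, $D_{a,b},D_{p,q},D_{t,r}$ with $t=p+q$. In a weight of the second kind, (3) then reads
$$\begin{aligned}(ab|pq|r)&=0&&\text{if }t\notin\{a,b,a+b\},\\ (tb|pq|r)&=(tr|pq|b)&&\text{if }t=a,\\ (ab|pq|r)&=(pq|ab|r)&&\text{if }t=a+b.\end{aligned}\tag{9}$$
The case $t=b$ follows by antisymmetry. Relations (8) and (9) present $W$.

Call a symbol *live* if $p+q\in\{a,b,a+b\}$. The first line of (9) deletes the other symbols. The last two lines identify each live symbol with exactly one partner. When a symbol is its own partner, the identity is trivial and introduces no sign.

Call the resulting classes *edges*, and call the nodes of the symbols in an edge its *ends*. Then $W$ is the free vector space on the edges modulo the relations (8).

**Edges with no generic end.** These occur in no relation, so they are part of a basis. For admissible $[p,q,r]$, the multiset is non-generic exactly when $r\in\{p,q,|p-q|\}$. These edges are therefore exactly R3, from the second line of (9), and R4, from the third.

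**Generic nodes.** The three pair sums of a generic multiset are distinct, and none is the sum of the other two. They cannot be $a,b,a+b$, so a generic node has at most two live symbols. If it has exactly one, (8) kills that edge.

To describe the nodes with two live symbols, take $p,q,r$ with $q<r$ and $r\ne p+q$, and put $u=p+q$, $v=p+r$. Define their *triangle* to consist of the nodes
$$\nu_0=(\{u,v\},\{p,q,r\}),\qquad \nu_1=(\{u,r\},\{p,q,v\}),\qquad \nu_2=(\{v,q\},\{p,r,u\})$$
and the edges
$$\begin{aligned}E_1&=(uv|pq|r)=(ur|pq|v)&&(\text{present if }p\ne q),\\ E_2&=(vu|pr|q)=(vq|pr|u)&&(\text{present if }p\ne r),\\ E_3&=(ur|vq|p)=(vq|ur|p).\end{aligned}$$

Every generic node with two live symbols belongs to exactly one triangle. To see this, note that the two live pairs share one entry of the multiset.

* If their sums are $a$ and $b$, the node is $\nu_0$, with $p$ the shared entry.
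* Otherwise, after exchanging $a$ and $b$ if necessary, their sums are $b$ and $a+b$. Call the shared entry $q$, and put $p=b-q$ and $r=a$. The node is $(\{p+q,r\},\{p,q,p+r\})$. Genericity and $a\ne b$ give $|q-r|\notin\{0,p\}$. After ordering $q$ and $r$, the node is $\nu_1$ or $\nu_2$.

In each case the parameters are determined by the node.

In a triangle, the nodes behave as follows.

| Node | Non-generic exactly when | Relation (8) when generic |
|---|---|---|
| $\nu_0$ | $p\in\{q,r,q+r\}$ | $E_1+E_2=0$ |
| $\nu_1$ | $p=q$ | $E_1-E_3=0$ |
| $\nu_2$ | $p=r$ or $r=2p+q$ | $E_2-E_3=0$ |

Each generic node of a triangle has two live symbols, both in edges of that triangle. All ends of these edges lie in the same triangle. So the edges of a triangle that have a generic end span a direct summand of $W$, presented by the table. There are five cases.

1. All three nodes are generic. Then $E_1=E_2=E_3$ and $2E_1=0$, so the summand is zero.
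2. $p=q+r$, or $r=2p+q$ with $p\ne q$. There are three edges and two relations, and $E_3$ is a basis.
3. $p=r$. The edges are $E_1,E_3$, with one relation, and $E_3$ is a basis.
4. $p=q$ and $r\ne3p$. The edges are $E_2,E_3$, with one relation, and $E_3$ is a basis. Here $r\ne2p$ by the definition of a triangle.
5. $p=q$ and $r=3p$. No node is generic, so there is no further contribution.

The elements $E_3$ in cases 2–4 are exactly R5. Every other edge with a generic end is the only live symbol at that end, and is killed. Thus R3–R5 give a basis of $W$.

Together with §3, §4 and Lemma 9, this proves Theorem 2. ∎

## 6. Proof of Theorem 1

Let $A$ be the quotient of $k\Gamma_n$ by the stated relations. If $\mu+\operatorname{wt}\rho$ is not a partition, then $\rho1_\mu$ is already zero in $k\Gamma_n$. So every element of $\mathcal R$ vanishes in $A$. By Theorem 2, $A1_\mu$ is a $\mathfrak u$-module. It is generated by $1_\mu$, and all its weights are partitions.

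Proposition 6 gives a surjection $A\to\Sigma_n$. Let $Z$ be the kernel of $A1_\mu\to\Pi_\mu$. For every partition $\lambda$ there is an exact sequence
$$H_1(\mathfrak u;\Pi_\mu)_\lambda\to(Z/\mathfrak uZ)_\lambda\to H_0(\mathfrak u;A1_\mu)_\lambda\to H_0(\mathfrak u;\Pi_\mu)_\lambda.$$
By Corollary 5, the first term vanishes and the last map is an isomorphism. Hence $Z=\mathfrak uZ$. Since $\mathfrak u$ raises degrees, $Z=0$. Thus $A\cong\Sigma_n$.

For an algebra given by an acyclic quiver with relations, the number of relations from $\mu$ to $\lambda$ in a minimal generating set is $\dim\operatorname{Ext}^2(k_\mu,k_\lambda)$ [Bo]. By Theorems 2 and 3, this is the number of elements of $\mathcal R$ of weight $\lambda-\mu$. Our set is therefore minimal.

Finally, a path between two partitions with no part $1$ passes only through such partitions. So $e\Sigma_ne$ is presented by the full subquiver on these vertices and the relations between them, and this presentation is again minimal. ∎

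## 7. The two conjectures of Hivert, Luque, Novelli and Thibon

Identify the basis element $\mathbf F_w$ of $\mathbf{FQSym}_n$ with the word $w$, and write $\sqcup\!\sqcup$ for the shuffle product. Put $T=S_1S_{n-1}$. We use three facts from [HLNT, §4]. The transform $\sharp$ is multiplicative on $\mathbf{FQSym}$, and
$$w*T=w_1\sqcup\!\sqcup\,w_2\cdots w_n,\qquad S_n^\sharp=(1-T)*(1-T/2)*\cdots*(1-T/n).\tag{10}$$

For a word $w$ with distinct letters, put $B_w=\sum_{v\le w}v$, where $\le$ is the right weak order. For a permutation $w$, let $\phi(w)$ be the permutation whose cycles are obtained by cutting $w$ before each left-to-right minimum.

The element $\mathbf S^\sigma$ of [HLNT] is $B_{\sigma^{-1}}$. The next theorem is the conjecture at the end of [HLNT, §4], with $\phi$ applied to $\sigma^{-1}$, as in the matrices displayed there.

**Theorem 10.** *Order the $B_w$ by the lexicographic order of $\phi(w)$. Then $\sharp$ is triangular in this basis. Its diagonal entry at $w$ is $1$ if $\phi(w)$ is a derangement, and $0$ otherwise.*

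*Proof.* We have $mv\le w$ exactly when $m$ is a left-to-right minimum of $w$ and $v\le w\setminus m$. Hence
$$B_w*T=\sum_m m\sqcup\!\sqcup\,B_{w\setminus m},$$
summed over the left-to-right minima of $w$.

Pad all words with $\infty$ on the left and $0$ on the right. For a word $u$ not containing $m$, we claim that
$$m\sqcup\!\sqcup\,B_u=\sum_{a>m>b}B_{\cdots amb\cdots}-\sum_{a<m<b}B_{\cdots amb\cdots},\tag{11}$$
where the sums run over insertions of $m$ between adjacent letters $a,b$ of the padded word $u$.

For a set $I$ of ascents of $v$, let $v^I$ be obtained by reversing the blocks joined by $I$. The Möbius function of the weak order is $(-1)^{|I|}$ on $[v,v^I]$ and zero on all other intervals starting at $v$ [BB, Cor. 3.2.8]. So the coefficient of $B_v$ on the left of (11) is the sum of $(-1)^{|I|}$ over those $I$ with $v^I\setminus m\le u$.

Let $a,b$ be the neighbours of $m$ in $v$. We have $v^I\setminus m=(v\setminus m)^{I'}$, where $I'$ contains the gap $ab$ exactly when $I$ contains both gaps next to $m$, and agrees with $I$ elsewhere. Sum first over the choices at these two gaps.

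* If exactly one is an ascent, the terms cancel.
* If neither is, we get the Möbius sum for $v\setminus m$. This is $1$ when $v\setminus m=u$, and $0$ otherwise.
* If both are, the choices with $ab\notin I'$ contribute $1-1-1=-1$, and the choice with $ab\in I'$ contributes $+1$. We get the negative of that Möbius sum.

This proves (11).

Now $\phi(w)(c)$ is the larger of two numbers: the letter following $c$ in the padded word, and the minimum of the prefix ending at $c$. Let $m$ be a left-to-right minimum of $w$, and let $v$ be a term of (11) for $u=w\setminus m$. All letters smaller than $m$ follow $m$ in $w$. So $\phi(v)(c)=\phi(w)(c)$ for every $c<m$ other than $a$.

* If $a<m<b$, then $\phi(v)(a)=m<b=\phi(w)(a)$.
* If $a>m>b$, then $\phi(v)(m)\le m\le\phi(w)(m)$. Equality throughout means that, in both words, $m$ immediately precedes the first letter smaller than $m$. Then $v=w$. This happens exactly once for each fixed point $m$ of $\phi(w)$.

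Thus right multiplication by $T$ is triangular, and its diagonal entry at $w$ is the number of fixed points of $\phi(w)$. The theorem follows from (10). ∎

The Loday–Ronco subalgebra $\mathbf{PBT}\subset\mathbf{FQSym}$ has a basis $\mathbf P_t$ indexed by binary trees. Here $\mathbf P_t$ is the sum of the linear extensions, root last, of $t$ labelled as a binary search tree. Different trees have disjoint sets of linear extensions [HNT]. Call a nonempty tree *prime* if the right subtree of its root is empty. The following is the conjecture of [HLNT, §5.2].

**Theorem 11.** *The algebra $\mathbf{PBT}^\sharp$ is free on the $\mathbf P_t^\sharp$, where $t$ runs over the prime trees with at least two nodes. Its graded dimensions are the Fine numbers.*

*Proof.* By Radford's theorem, the shuffle algebra is a polynomial algebra on the Lyndon words [Re, Ch. 6]. Reverse both the words and the order of the alphabet. We find that $\mathbf{FQSym}_n$ has a basis of shuffles
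$$u_1\sqcup\!\sqcup\cdots\sqcup\!\sqcup\,u_r,$$
indexed by unordered collections of words that together use each of $1,\dots,n$ once, each word ending in its largest letter. By (10), $\ker\sharp$ is contained in $\mathbf{FQSym}_n*T$, and hence in the span of the basis elements having a one-letter factor.

Every linear extension of a prime tree ends in its largest letter. So a product $\mathbf P_{t_1}\cdots\mathbf P_{t_r}$ of primes is a nonempty sum of elements of this basis, whose factors have consecutive intervals as alphabets. Distinct sequences $(t_1,\dots,t_r)$ involve disjoint sets of basis elements. These products are therefore linearly independent. They form a basis of $\mathbf{PBT}$, because cutting along the right branch is a bijection from trees to sequences of primes.

The transform kills every product containing the one-node tree, since $S_1^\sharp=0$. The other products involve no basis element with a one-letter factor, so their images are linearly independent. This proves freeness.

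If $C(x)$ is the Catalan series, the generators have generating series $xC(x)-x=x^2C(x)^2$. The Hilbert series is therefore $1/(1-x^2C(x)^2)$, the generating series of the Fine numbers. ∎
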